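\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{problem}{Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\Or}{\mathcal{O}}

\title{Fully Dynamic Distance and Flow Oracles\\ for Arbitrary Edge Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given an undirected $n$-vertex graph with arbitrary positive real weights, undergoing edge insertions and deletions, and a constant $\delta>0$, we construct a deterministic distance oracle with constant approximation factor, $O(n^\delta)$ amortized update time, and $O(\log^2 n)$ query time. None of these bounds depends on the ratio $W$ between the largest and the smallest weight.

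More generally, we show that a dependence on $W$ can be removed from every fully dynamic approximate oracle for undirected distances, maximum flows, or effective resistances. Our deterministic reduction uses one instance of the given oracle, on a graph with $O(n\log n)$ vertices and polynomially bounded weights. It loses a factor of $1+\eps$ in accuracy, and makes $O(\log^3 n)$ amortized oracle updates per update and $O(\log n)$ oracle queries per query.
\end{abstract}

\section{Introduction}
Estimating distances in a graph that keeps changing is one of the central problems of dynamic graph algorithms. A \emph{fully dynamic distance oracle} supports insertions and deletions of edges, and reports the approximate distance between two query vertices. For undirected graphs, a sequence of works \cite{FGH21,CZ23,KMP24,HLS24} has led to very efficient solutions. In particular, Haeupler, Long, and Saranurak \cite{HLS24} achieve a constant approximation factor with $n^\delta$ update time, for any constant $\delta>0$. There are also fast oracles for maximum flow values \cite{BCK24} and for effective resistances \cite{DGGP19}.

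These bounds are for polynomially bounded weights. When the ratio $W$ between the largest and the smallest weight is larger, the standard remedy is to run a copy of the oracle for every scale of weights. This multiplies the update time by about $\log W/\log n$. For exponentially spread weights, such as floating point numbers with $O(\log n)$-bit exponents, the overhead can exceed the cost of recomputing from scratch. Exact algorithms do handle real weights, but they are much slower. On graphs with $m$ edges, Demetrescu and Italiano \cite{DI04} need $\tilde O(n^2)$ time per update, and Karczmarz and Sankowski \cite{KS23} need $\tilde O(mn^{4/5})$. In this paper we ask whether fast approximate oracles can be made \emph{strongly polynomial}, in the sense that their operation counts do not depend on the weights at all.

For static undirected graphs the answer is well understood. Klein and Subramanian \cite{KS97} (see also \cite{MPVX15}) contract, at every scale, the edges that are much lighter than the scale, and discard those that are much heavier. Each edge then takes part in $O(1)$ scales. Bencz\'ur and Karger \cite{BK15} use a similar windowing for cuts. In a geometric setting, Filtser and Filtser \cite{FF21} answer Fr\'echet distance queries by using a crude estimate to choose between a bounded range oracle and a contraction of short edges. Bringmann, K\"unnemann, and W\k{e}grzycki \cite{BKW19} studied the removal of $\log W$ from approximate all-pairs shortest paths. They removed it for undirected graphs, and showed that the directed case is equivalent to the min-max product. In the dynamic setting, black-box weight reductions are known for matching \cite{GP13,BCD25}, where negligible edges can be ignored. For distances and flows such edges must be contracted, and a single update can change the contracted graphs of $\Omega(n)$ scales. To our knowledge, no fully dynamic counterpart of the static reduction was known.

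\paragraph{Our results.}
We give such a counterpart, with polylogarithmic overhead (Theorem~\ref{thm:main}). It applies to distances, maximum flows, and effective resistances, and it treats the oracle as a black box. The reduction is deterministic and never changes the graph in response to the oracle's answers, so guarantees against oblivious or adaptive adversaries carry over. The number of vertices grows only by an $O(\log n)$ factor. Hence the reduction is also useful for oracles whose running time is polynomial in $n$. Table~\ref{tbl} lists the consequences (Corollary~\ref{cor:apps}).

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|l|l|}
\hline
 & Approx. & Update & Query & Comments\\ \hline\hline
Distance & exact & $\tilde O(n^2)$ & $O(1)$ & \cite{DI04}\\
 & exact & $\tilde O(mn^{4/5})$ & $\tilde O(n^{4/5})$ & randomized, \cite{KS23}\\
 & $n$ & $O(\log^4 n)$ & $O(\log n)$ & spanning forest, \cite{HLT01}\\ \cline{2-5}
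 & $2^{\poly(1/\delta)}$ & $O(n^\delta)$ & $O(\log^2n)$ & new, using \cite{HLS24}\\
 & $n^{o(1)}$ & $n^{o(1)}$ & $\polylog n$ & new, using \cite{KMP24}\\
 & $1+\eps$ & $\tilde O(n^{1.863})$ & $\tilde O(n^{0.666})$ & new, randomized, using \cite{BN19}\\ \hline\hline
Maximum flow & $n^{o(1)}$ & $n^{o(1)}$ & $n^{o(1)}$ & new, using \cite{BCK24}\\ \hline\hline
Resistance & $1+\eps$ & $\tilde O(n^{5/6})$ & $\tilde O(n^{5/6})$ & new, randomized, using \cite{DGGP19}\\ \hline
\end{tabular}
\caption{\label{tbl}Fully dynamic oracles for arbitrary positive real weights. Here $\eps$ and $\delta$ are constants. Update times are amortized and exclude initialization.}
\end{table}

\paragraph{Limitations.}
Our update bounds are amortized, even when the given oracle has worst-case bounds. We leave a worst-case reduction open. The reduction also relies on the graph being undirected.

\section{Preliminaries}
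Throughout, $G=(V,E,w)$ is a simple undirected graph on $n\ge2$ vertices with positive real weights. It starts with no edges and never has more than $m\le n^2$ edges. Arithmetic operations and comparisons take unit time. We do not take floors or logarithms of weights.

\paragraph{Costs.}
The three problems are treated together. Fix $p\in\{1,2,\infty\}$. For a multigraph $X$ with nonnegative weights, let
\[
\cost_X(s,t)=\min\bigl\{\,\|(w(e)f(e))_{e}\|_p \;:\; f\text{ is a flow of value one from $s$ to $t$ in $X$}\,\bigr\}.
\]
The cost is $0$ if $s=t$, and $\infty$ if $s$ and $t$ are disconnected. For $p=1$ it is the distance with lengths $w$. For $p=\infty$ it is the inverse of the maximum flow with capacities $1/w$. For $p=2$ its square is the effective resistance with conductances $1/w^2$. In this last case the algorithm stores all weights and costs squared, so it needs no square roots.

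\begin{problem}[$\alpha$-approximate dynamic oracle]
Maintain $G$ under edge insertions and deletions, so that given $s,t\in V$ one can return a value $\Delta$ with $\cost_G(s,t)\le\Delta\le\alpha\cdot\cost_G(s,t)$.
\end{problem}

The cost is monotone and homogeneous in the weights. It is not affected by deleting loops or by contracting edges of weight zero. Cancelling a cycle of flow increases no value $|f(e)|$. Together with the triangle inequality for $\|\cdot\|_p$, this gives the following.

\begin{observation}\label{obs:flow}
If $s\neq t$ are connected, some optimal flow $f$ is a convex combination of simple $s$--$t$ paths, where $|f(e)|\le1$ is the total coefficient of the paths through $e$. Hence raising the weights of $k$ edges by at most $x$ each raises the cost by at most $kx$.
\end{observation}

Published oracles usually expect simple graphs and integer data. The next claim, proved in Appendix~\ref{app}, lets us ignore this.

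\begin{restatable}{claim}{Rounding}\label{clm:round}
Suppose we have an $\alpha$-approximate oracle for simple graphs with $N$ vertices, at most $M$ edges, and integer lengths (capacities, conductances) between $1$ and $\poly(MU/\eps)$. Then we have a $(1+\eps)\alpha$-approximate oracle for multigraphs of the same size with real weights in $[1,U]$. An update costs at most two oracle updates and $O(\log(MU/\eps))$ time, and a query costs one oracle query.
\end{restatable}

\paragraph{The minimum spanning forest.}
Order the edges by weight, breaking ties by insertion time, and denote this order by $\prec$. Let $F$ be the minimum spanning forest (MSF) of $G$. Edges outside $F$ are \emph{non-tree} edges. An edge $e$ is a non-tree edge exactly when its endpoints are connected by edges that precede $e$. For connected vertices $s\ne t$, let $F[s,t]$ be the path between them in $F$, and let $\beta(s,t)$ be the largest weight on it.

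The path $F[s,t]$ carries a unit flow of cost at most $n\beta(s,t)$. Conversely, removing its heaviest edge from $F$ defines an $s$--$t$ cut in which all edges have weight at least $\beta(s,t)$. Any unit flow sends at least $1/n^2$ through one of them. So $F$ provides a crude oracle.

\begin{observation}\label{obs:crude}
$\beta(s,t)/n^2\le\cost_G(s,t)\le n\cdot\beta(s,t)$.
\end{observation}

\paragraph{Dynamic forests.}
We use two deterministic data structures.

\begin{lemma}[\cite{HLT01}]\label{lem:msf}
The MSF of a $k$-vertex graph, initially without edges, can be maintained under edge insertions and deletions in $O(\log^4k)$ amortized time per update, using only comparisons of weights. Connectivity queries take $O(\log k)$ time.
\end{lemma}
Parallel edges can be handled by subdividing them.

A \emph{top tree} of a tree is a binary tree of \emph{clusters}. A cluster is a connected set of edges with at most two \emph{boundary} vertices, which include all its vertices that are incident to edges outside it. The leaves are the single edges, and the root is the whole tree. Every other cluster, and the root if it is not a leaf, is the union of its two edge-disjoint children. If a cluster has two boundary vertices, the path between them is its \emph{cluster path}. For a non-leaf cluster, this path is either the cluster path of one child or the concatenation of the cluster paths of both.

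\begin{lemma}[\cite{AHLT05}]\label{lem:top}
Top trees of height $O(\log n)$ can be maintained for an $n$-vertex forest. Inserting or deleting an edge takes $O(\log n)$ time, removes $O(\log n)$ clusters top-down, and creates $O(\log n)$ clusters bottom-up. All other clusters are unchanged.
\end{lemma}

\section{Paper Overview}

\subsection*{Scales.}
For a scale $\theta$, let $G_\theta$ be obtained from $G$ by contracting the edges of weight at most $\theta$, and deleting those of weight above $\lambda\theta$, where $\lambda=\poly(n/\eps)$. We keep a set $\Theta$ of scales such that every edge survives in at most four of these graphs. The crude estimate $\beta(s,t)$ points to a scale at which the cost between $s$ and $t$ is nearly preserved. This part follows the static reductions.

We cannot afford to maintain the graphs $G_\theta$. Take two stars with centers $u$ and $v$, each with edge weights $\lambda^2,\lambda^4,\lambda^6,\dots$, and repeatedly insert and delete an edge $uv$ of weight $1$. Every such update merges or splits a vertex at $\Omega(n)$ scales.

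\subsection*{Unfoldings: the static case.}
In this example the vertex being split is a cut vertex, so the split does not affect any cycle. We therefore keep a looser object, an \emph{unfolding} of $G_\theta$. It represents a contracted vertex by several nodes, some of which are joined by zero-weight \emph{links}. Links are required only in order to close a cycle through each non-tree edge. We show that $G_\theta$ is then obtained by gluing the components of the unfolding in a tree-like pattern. (Such gluings are among Whitney's operations that preserve the cycles of a graph \cite{Whi33}.) Thus a query in $G_\theta$ is a series composition of queries in the unfolding.

\subsection*{Unfoldings: the dynamic case.}
Under deletions only, contracted vertices can be split explicitly, by moving the smaller part as in \cite{ES81}. To allow insertions, we distribute the non-tree edges among $O(\log n)$ deletion-only graphs, each containing a compressed copy of $F$. This scheme is due to Henzinger and King \cite{HK97} and Holm, de Lichtenberg, and Thorup \cite{HLT01}, who use it to maintain the MSF.

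The difficulty is that a compressed edge stands for a long path, whose edges may belong to many scales. We observe that the path must be linked together only at the scales of its \emph{heaviest} edge. At higher scales it is contracted entirely, and at lower scales none of the required cycles uses it. So two paths can be concatenated with $O(1)$ links, however many scales they contain.

\begin{restatable}{theorem}{Unfold}\label{thm:unfold}
Unfoldings of the graphs $G_\theta$, for all $\theta\in\Theta$, can be maintained deterministically in $\tilde O(n+m)$ space. After $\tilde O(n)$ initialization time, any $T$ updates to $G$ take $O(T\log^7n)$ time, and insert or delete $O(T\log^3n)$ nodes and edges of the unfoldings in total.
\end{restatable}

\subsection*{General oracle.}
We rescale every unfolding, and give their disjoint union to a single oracle. The path $F[s,t]$ is a concatenation of $O(\log n)$ paths that are already linked. Hence it meets $O(\log n)$ components of the relevant unfolding, and we ask one query in each.

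\begin{restatable}{theorem}{Main}\label{thm:main}
Let $\eps\in(0,\frac18]$. Suppose we are given an $\alpha$-approximate dynamic oracle $\Or$ for distances (maximum flows, effective resistances) in simple undirected graphs with $O(n\log n)$ vertices, $O(m+n\log n)$ edges, and integer lengths (capacities, conductances) between $1$ and $\poly(n/\eps)$. Then there is a $(1+\eps)\alpha$-approximate dynamic oracle for graphs with $n$ vertices, at most $m$ edges, and arbitrary positive real weights. It uses one instance of $\Or$ and is otherwise deterministic. An update costs, amortized, $O(\log^3n)$ updates to $\Or$ and $\polylog(n/\eps)$ additional time. A query costs $O(\log n)$ queries to $\Or$ and $O(\log^2n)$ additional time.
\end{restatable}

\section{Scales}
Fix $\eps\in(0,\frac18]$, and set $K=n^4/\eps$ and $\lambda=K^4$. A \emph{scale} is a real number $\theta>0$. At scale $\theta$, an edge $e$ is \emph{light} if $w(e)\le\theta$, \emph{active} if $\theta<w(e)\le\lambda\theta$, and \emph{heavy} otherwise. The multigraph $G_\theta$ has a vertex for each connected component of the light edges, and its edges are the active edges. We write $[v]$ for the vertex of $G_\theta$ that contains $v\in V$. The light edges of $F$ span every light component, so the active edges of $F$ form a forest in $G_\theta$. Denote it by $F_\theta$.

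\subsection{One scale per query}
\begin{lemma}\label{lem:window}
Let $s\ne t$ be connected, let $R=\cost_G(s,t)$, and suppose that $K\theta\le\beta(s,t)\le K^3\theta$. Then $(1-\eps)R\le\cost_{G_\theta}([s],[t])\le R/(1-\eps)$.
\end{lemma}
\begin{proof}
Let $R'\ge R$ be the cost after the heavy edges are deleted. Take an optimal flow $f$ in $G$ as in Observation~\ref{obs:flow}. By Observation~\ref{obs:crude}, a heavy edge carries at most $R/(\lambda\theta)\le nK^3/\lambda=n/K$. So the paths of $f$ through heavy edges have total coefficient at most $n^3/K\le\eps$. Dropping these paths and rescaling the rest shows that $R'\le R/(1-\eps)$.

If we also set the light weights to zero, the cost becomes $\cost_{G_\theta}([s],[t])$. By Observation~\ref{obs:flow} this value lies in $[R'-n^2\theta,R']$. Finally, $n^2\theta\le n^2\beta(s,t)/K\le n^4R/K=\eps R$.
\end{proof}

\subsection{Choosing the scales}
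The powers of $K$ would do, but locating a weight among them requires a logarithm. We choose the scales online instead.

\paragraph{The data structure.}
Any two scales in $\Theta$ differ by a factor of at least $K$. A scale $\theta$ \emph{covers} the numbers in $(\theta/K,K\theta)$. We keep the invariant that for every edge $e$, the whole interval $I_e=[w(e)/\lambda,w(e)]$ is covered. When $e$ is inserted, we repeatedly add to $\Theta$ the smallest uncovered point of $I_e$. This point is either $w(e)/\lambda$ or $K\theta$ for some $\theta\in\Theta$, and at most five points are added. When $e$ is deleted, we inspect the $O(1)$ scales that cover a point of $I_e$, and remove those that cover no point of any remaining interval. Thus $|\Theta|=O(m)$. With search trees on the scales and on the weights, an update takes $O(\log n)$ time.

\paragraph{Correctness.}
An edge $e$ is active at $\theta$ exactly when $w(e)/K^4\le\theta<w(e)$, which holds for at most four scales. A scale that is added was uncovered, so it is outside the intervals of all older edges. A scale that is removed is outside the intervals of all remaining edges. Moreover, some scale covers $w(e)/K^2$. This proves the next lemma.

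\begin{lemma}\label{lem:scales}
The set $\Theta$ can be maintained in $O(\log n)$ time per update. Every edge $e$ is active at no more than four scales of $\Theta$, and these scales do not change while $e$ is present. One of them satisfies $K\theta\le w(e)\le K^3\theta$.
\end{lemma}

\section{Unfoldings: the static case}
We call the vertices of an unfolding \emph{nodes}, to distinguish them from the vertices of $G$ and $G_\theta$.

\begin{definition}
An \emph{unfolding} of $G_\theta$ is a multigraph $H$ with one \emph{real edge} for each active edge of $G$, of the same weight, and any number of \emph{links} of weight zero. It must have two properties.
\begin{enumerate}
\item[(U1)] There is a map $\pi$ from the nodes of $H$ to the vertices of $G_\theta$, which sends the two ends of each link to the same vertex, and the ends of each real edge to the ends of that edge in $G_\theta$.
\item[(U2)] For every active non-tree edge $e$, the ends of $e$ in $H$ are joined by a walk whose real edges all precede $e$.
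\end{enumerate}
\end{definition}
The map $\pi$ is used only in the analysis. For a connected component $C$ of $H$, let $\pi(C)$ be its image, a subgraph of $G_\theta$. These images partition the edges of $G_\theta$. Let $B$ be the bipartite graph that joins each component $C$ to the vertices of $\pi(C)$.

\begin{claim}\label{clm:tree}
Contracting the links of a component $C$ gives a graph that $\pi$ maps isomorphically onto $\pi(C)$. Moreover, $B$ is a forest.
\end{claim}
\begin{proof}
By (U2) and induction on $\prec$, the ends of every real edge are joined in $H$ by a walk whose real edges are all in $F$. Hence any two nodes $x,y$ of $C$ are joined by a simple path with this property. Its image is a trail (a walk with no repeated edge) from $\pi(x)$ to $\pi(y)$ in the forest $F_\theta$. A forest has no nonempty closed trail. So if $\pi(x)=\pi(y)$, the path consists of links only. This gives the first statement.

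Suppose that $z_0,C_1,z_1,\dots,C_h,z_h=z_0$ is a cycle in $B$. For each $i$ we have $z_{i-1}\ne z_i$, so $\pi(C_i)$ contains a nonempty trail of $F_\theta$ from $z_{i-1}$ to $z_i$. The components $C_i$ are distinct, so these trails are edge-disjoint. Together they form a nonempty closed trail in $F_\theta$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:series}
Let $P$ be a nonempty simple path in $G_\theta$. Cut it into maximal subpaths whose edges lie in a single component of $H$. Say that the $i$th subpath, for $1\le i\le r$, lies in $C_i$ and goes from $z_{i-1}$ to $z_i$. Let $x_i,y_i$ be any nodes of $C_i$ with $\pi(x_i)=z_{i-1}$ and $\pi(y_i)=z_i$. Then $C_1,\dots,C_r$ are distinct, and
\[
\cost_{G_\theta}(z_0,z_r)=\bigl\|\bigl(\cost_H(x_i,y_i)\bigr)_{i=1}^r\bigr\|_p .
\]
\end{lemma}
\begin{proof}
The walk $z_0,C_1,z_1,\dots,C_r,z_r$ in $B$ never backtracks, since $z_{i-1}\neq z_i$ and $C_i\ne C_{i+1}$. As $B$ is a forest, this walk is the unique path from $z_0$ to $z_r$ in $B$. In particular, the components are distinct.

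The same argument applies to every simple path from $z_0$ to $z_r$ in $G_\theta$. So every such path is a concatenation of paths from $z_{i-1}$ to $z_i$ in $\pi(C_i)$, for $i=1,\dots,r$. By Observation~\ref{obs:flow}, some optimal flow is therefore a sum of unit flows from $z_{i-1}$ to $z_i$ in the graphs $\pi(C_i)$. Conversely, every such sum is a unit flow from $z_0$ to $z_r$. These graphs are edge-disjoint, so the cost of the sum is the $p$-norm of the costs of its parts. By Claim~\ref{clm:tree}, the best cost of the $i$th part is $\cost_H(x_i,y_i)$.
\end{proof}

\section{Unfoldings: the dynamic case}
We now maintain an unfolding $H_\theta$ for every $\theta\in\Theta$. It has two kinds of links. Those of Section~\ref{sec:routes} hold paths together, and those of Section~\ref{sec:local} close cycles. The forest $F$ and its top trees are maintained by Lemmas~\ref{lem:msf} and~\ref{lem:top}.

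\subsection{Routes}\label{sec:routes}
A \emph{route} is an immutable record that represents a simple path in $G$. Every edge of $G$ has one \emph{atomic} route, which we identify with the edge. A \emph{composite} route points to two routes, its \emph{children}, and represents their concatenation. A route may be a child of several routes. Each route stores its two end vertices and its \emph{key}, which is the last of its edges in the order $\prec$. A route has the weight of its key, and it is light, active, or heavy when its key is. By Lemma~\ref{lem:scales}, a route is active at a fixed set of at most four scales.

\paragraph{Nodes and links.}
Let $\rho$ be a route with ends $u,v$ that is active at $\theta$. Then $H_\theta$ has two nodes $(\rho,u)$ and $(\rho,v)$, with $\pi(\rho,u)=[u]$ and $\pi(\rho,v)=[v]$. If $\rho$ is atomic, these nodes are joined by the real edge $\rho$. Otherwise, let its children be $\rho_1$ from $u$ to $x$, and $\rho_2$ from $x$ to $v$. Neither child is heavy, and at least one is active.
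\begin{itemize}
\item If both are active, link $(\rho,u)$ to $(\rho_1,u)$, link $(\rho_1,x)$ to $(\rho_2,x)$, and link $(\rho_2,v)$ to $(\rho,v)$.
\item If $\rho_2$ is light, link $(\rho,u)$ to $(\rho_1,u)$, and link $(\rho_1,x)$ to $(\rho,v)$. The case where $\rho_1$ is light is symmetric.
\end{itemize}
If $\rho_2$ is light then $[x]=[v]$. This, and induction on the structure of $\rho$, give the following.

\begin{observation}\label{obs:route}
As long as all edges of $\rho$ are in $G$, its links satisfy (U1). If $\rho$ is active at $\theta$, then $H_\theta$ has a walk from $(\rho,u)$ to $(\rho,v)$ whose real edges are exactly the active edges of $\rho$.
\end{observation}

\paragraph{Routes of clusters.}
Every cluster with two boundary vertices holds a route for its cluster path. A leaf holds an atomic route. Any other such cluster holds either the route of one child, or a new composite of the routes of both children. Thus the clusters hold $O(n)$ routes, and this set of routes is closed under taking children. An update changes at most two edges of $F$, so it creates $O(\log n)$ of these routes.

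\begin{claim}\label{clm:skeleton}
Let $S$ be a set of non-isolated vertices of $F$. In $O(|S|\log n)$ time, and without creating routes, we can find a forest $\Phi$ whose edges are $O(|S|\log n)$ edge-disjoint routes in $F$, with the following property. For all connected $u,v\in S$, the path $F[u,v]$ is the concatenation of the routes on the path from $u$ to $v$ in $\Phi$.
\end{claim}
\begin{proof}
We follow the construction of compressed path trees in \cite{ABT20}. For each vertex of $S$, mark the leaf of one incident edge of $F$, and all its ancestors. The marked leaves and the unmarked children of marked clusters are $O(|S|\log n)$ clusters, and they partition the edges of the trees that meet $S$. An unmarked cluster contains a vertex of $S$ only as a boundary vertex. So if a path between two vertices of $S$ uses an edge of such a cluster, it enters and leaves at the boundary, and uses exactly the cluster path. Let $\Phi$ consist of the atomic routes of the marked leaves, and the routes held by the unmarked children.
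\end{proof}

From $\Phi$ we obtain the \emph{skeleton} of $S$. First repeatedly remove leaves that are not in $S$. Then, at each vertex of degree two that is not in $S$, replace the two incident routes by a new composite. This creates $O(|S|\log n)$ routes. The skeleton is a forest with at most $2|S|$ edges, and it keeps the property of Claim~\ref{clm:skeleton}.

\subsection{Deletions only}\label{sec:local}
A \emph{local graph} $A$ is a multigraph on a subset of $V$ whose edges are pairwise edge-disjoint routes, ordered by their keys. After $A$ is built, routes are only deleted from it.

For each scale $\theta$, consider the nodes $(\rho,u)$ of $H_\theta$ with $\rho\in A$. Two such nodes $(\rho,u)$ and $(\rho',u')$ are in the same \emph{group} of $A$ if $u$ and $u'$ are connected by routes of $A$ that are light at $\theta$ (in particular, if $u=u'$). For every group we add to $H_\theta$ a new node, its \emph{hub}, and link it to all members of the group. If all routes of $A$ are paths in $G$, the members have the same image under $\pi$. We give the hub this image too, so its links satisfy (U1).

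\begin{claim}\label{clm:cycle}
Suppose that all routes of $A$ are paths in $G$, and let $e=uv$ be an atomic route of $A$ outside the MSF of $A$. Then $e$ is a non-tree edge of $G$, and (U2) holds for $e$ at every scale where it is active.
\end{claim}
\begin{proof}
The routes on the path from $u$ to $v$ in the MSF of $A$ have keys that precede $e$. So all their edges precede $e$, and $e\notin F$. If $e$ is active at $\theta$, none of these routes is heavy. Let $\rho_1,\dots,\rho_h$ be the active ones in order, where $h\geq0$ and $\rho_i$ is traversed from $a_i$ to $b_i$. In the sequence
\[
(e,u),\ (\rho_1,a_1),\ (\rho_1,b_1),\ \dots,\ (\rho_h,a_h),\ (\rho_h,b_h),\ (e,v),
\]
the first two nodes are in the same group, as are the next two, and so on. Each of these pairs is joined through its hub. Observation~\ref{obs:route} joins $(\rho_i,a_i)$ to $(\rho_i,b_i)$ by a walk whose real edges precede $e$.
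\end{proof}

When a route is deleted, we need to find the groups that split without visiting all the scales.

\paragraph{The data structure.}
Suppose $A$ starts with $k$ routes. Its groups, over all scales, have at most $8k$ members. We compute them by one union-find sweep over the routes and their scales in increasing order. The members of each group are numbered arbitrarily and kept in a sorted list. For every two consecutive members $(\rho,u),(\rho',u')$ at scale $\theta$ with $u\ne u'$, we create a \emph{probe}, which is an auxiliary edge $uu'$ of weight $\theta$. Using Lemma~\ref{lem:msf}, we maintain the MSF of $A$ together with the probes. At equal weight, routes precede probes.

A probe of weight $\theta$ is \emph{broken} if its ends are not connected by routes of $A$ of weight at most $\theta$. An unbroken probe is not in the MSF. On the other hand, the first broken probe in the order is in the MSF. Indeed, its ends would otherwise be connected by earlier routes and earlier unbroken probes, and each such probe can be replaced by routes of weight at most $\theta$. Between updates no probe is broken, so the maintained forest is the MSF of $A$.

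\paragraph{The update algorithm.}
To delete $\rho$, first remove its nodes from their lists, changing $O(1)$ probes and links, and discard the hubs of empty groups. Next delete $\rho$ from the MSF structure. Then, as long as the MSF contains a probe, delete that probe. By the previous paragraph, this removes exactly the broken probes.

At each scale, the deletion of $\rho$ splits at most one light component of $A$, into two parts. So a group splits if and only if one of its probes is broken, and the broken probes cut its list into segments that alternate between the two parts. We sort these probes by position, splice the segments into two sorted lists, and add the missing probes. Finally we find the shorter list by traversing both in lockstep, and move its links to a new hub.

\paragraph{Running time.}
If the shorter list has $a$ members, at most $2a$ probes were broken. The split therefore changes $O(a)$ probes and links. A node is in the shorter list $O(\log k)$ times, since its group is at least halved each time. As $k\le n^2$, we arrive at the following bound.

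\begin{lemma}\label{lem:local}
Building a local graph with $k$ routes, maintaining its MSF and its hubs under any sequence of deletions, and discarding it, take $O(k\log^5n)$ time in total, and change $O(k\log n)$ hubs and links.
\end{lemma}

\subsection{Insertions and deletions}
\paragraph{The data structure.}
Let $L=\lceil2\log_2n\rceil$. We keep local graphs $A_0,\dots,A_L$, initially empty. We say that $A_j$ \emph{hosts} an edge $e$ if the atomic route $e$ is in $A_j$ but not in the MSF of $A_j$. The invariant is that every non-tree edge of $G$ is hosted by exactly one local graph.

To \emph{build} $A_j$ from a set $D$ of non-tree edges, we take the atomic routes of $D$ together with the skeleton of their endpoints. These routes are edge-disjoint. Each edge $uv\in D$ comes after all edges of $F[u,v]$, so the skeleton is the MSF of $A_j$, and $A_j$ hosts exactly $D$. Note that a route in the MSF of a local graph stays there until it is deleted. Also, a route of the skeleton is kept even if its edges later leave $F$, provided that they remain in $G$.

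A composite route is stored as long as it is held by a cluster, belongs to a local graph, or is a child of a stored route. Each route keeps a list of these uses. When the list of a composite route becomes empty, the route is discarded together with its nodes and links.

\paragraph{The update algorithm.}
The $\tau$th update, of an edge $e$, is handled in three steps.
\begin{enumerate}
\item If $e$ is inserted, update $\Theta$ and create the atomic route $e$. For either kind of update, update $F$, its top trees, and the routes of the clusters.
\item If $e$ is deleted, find the stored routes that contain $e$ by following the lists of uses upwards from $e$. Delete these routes from the local graphs. After Step 1 no cluster holds such a route, so all the composite ones are now discarded. Discard $e$ and update $\Theta$.
\item Let $X_\tau$ be the set of non-tree edges that are not hosted. Let $j\le L$ be maximal such that $2^j$ divides $\tau$. Let $D_\tau$ consist of $X_\tau$ and the edges hosted by $A_0,\dots,A_j$. Empty these local graphs, and build $A_j$ from $D_\tau$.
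\end{enumerate}

\paragraph{Correctness.}
After Step 2, every stored route is a path in $G$. By Claim~\ref{clm:cycle} all hosted edges are non-tree edges, so Step 3 is well defined. Steps 1 and 2 give no edge a new host, and Step 3 restores the invariant. All links satisfy (U1), and (U2) follows from the invariant and Claim~\ref{clm:cycle}. Hence each $H_\theta$ is an unfolding.

\paragraph{Running time and storage space.}
An insertion creates at most one non-tree edge. A deletion creates none, and removes at most one route from each $A_j$, because the routes of $A_j$ are edge-disjoint. So at most one hosted edge enters the MSF of each $A_j$. Thus $|X_\tau|\le L+1$, and $X_\tau$ can be read off the changes to the forests.

Suppose Step 3 builds $A_j$ with $j<L$. Then $\tau-2^j$ is divisible by $2^{j+1}$, so $A_0,\dots,A_j$ were all empty at that time. Hence $|D_\tau|\le(L+1)2^j$. This bound also holds for $j=L$, since $n^2\le2^L$. During $T$ updates $A_j$ is built at most $T/2^j$ times, and therefore
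\[
\sum_{\tau\le T}|D_\tau|\le T(L+1)^2=O(T\log^2n).
\]
The local graph built from $D_\tau$ has at most $5|D_\tau|$ routes, and its skeleton creates $O(|D_\tau|\log n)$ composites. Every route has $O(1)$ nodes and adds $O(1)$ links of its own. The search in Step 2 and the discarding of routes are charged to the creation of those routes. With Lemma~\ref{lem:local}, we get $O(T\log^3n)$ changes and $O(T\log^7n)$ time.

The composite routes in one local graph were edge-disjoint paths of a forest when it was built. Together with their descendants, they therefore include fewer than $n$ composites. Adding the routes of the clusters, only $O(n\log n)$ composite routes are stored at any time. Each local graph is built from at most $m$ edges, so the space is $\tilde O(n+m)$.

\Unfold*

\subsection{Reducing the number of nodes}
The unfoldings may have $\Omega(m)$ nodes. We shrink them by a local rule: if a node of an atomic route has exactly one link, and this link leads to a hub, we merge the node into the hub. We then drop loops and isolated nodes. Let $H^*$ be the disjoint union of the resulting graphs over all $\theta\in\Theta$. Costs and connectivity among the surviving nodes are unchanged. Inserting or deleting a link affects the rule only at the ends of that link, and only if they have at most two links. So each change to an unfolding causes $O(1)$ changes to $H^*$.

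\begin{lemma}\label{lem:size}
After every update, $H^*$ has $O(n\log n)$ nodes, $O(n\log n)$ links, and at most $4m$ real edges.
\end{lemma}
\begin{proof}
Call a route \emph{special} if it is composite, a child of a stored route, an edge of $F$, or in the MSF of some $A_j$. There are $O(n\log n)$ special routes. There are also $O(n\log n)$ pairs $(j,\rho)$ with $\rho\in A_j$ special. Indeed, each MSF has fewer than $n$ routes, any other route of $A_j$ is hosted by $A_j$, and an edge has at most one host.

A route that is not special is an edge that is used only by its host. Each of its nodes has a single link, to a hub, and is merged into that hub. Hence $O(n\log n)$ links survive, and so do $O(n\log n)$ nodes other than hubs.

Now consider a surviving hub of $A_j$. We claim that its group contains a node of a special route, which bounds the number of hubs by $O(n\log n)$. Suppose it does not. As the hub is not isolated, its group contains a node $(e,u)$ of a hosted edge $e=uv$ such that $(e,v)$ is in another group. The path from $u$ to $v$ in the MSF of $A_j$ has no heavy route, and not all its routes are light. Its first active route is special and has a node in the group of $(e,u)$, a contradiction.

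The bound on real edges follows from Lemma~\ref{lem:scales}.
\end{proof}

\section{General oracle}
\paragraph{The data structure.}
Let $\Gamma=O(n\log n)$ be a fixed bound on the numbers of nodes and of links in $H^*$. Let $H'$ be $H^*$ with new weights: links have weight $1$, and a real edge $e$ at scale $\theta$ has weight $\Gamma w(e)/\theta$. All these weights lie in $[1,\Gamma\lambda]$, and $\Gamma\lambda=\poly(n/\eps)$. We maintain $H'$ in the oracle $\Or$, through Claim~\ref{clm:round}, and in a connectivity structure (Lemma~\ref{lem:msf}). Both work on a fixed pool of $\Gamma$ vertices, and a vertex is reused once it becomes isolated. After each update to $G$ we pass on the net change to $H'$, deletions first. Thus the bounds of Lemma~\ref{lem:size} hold at all times.

\paragraph{The query algorithm.}
Given $s,t$, return $0$ if $s=t$, and $\infty$ if they are disconnected. Otherwise proceed as follows.
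\begin{enumerate}
\item Apply Claim~\ref{clm:skeleton} to $\{s,t\}$, and write $F[s,t]$ as a concatenation of $O(\log n)$ stored routes. Their keys give $\beta(s,t)$. By Lemma~\ref{lem:scales}, pick $\theta\in\Theta$ with $K\theta\le\beta(s,t)\le K^3\theta$.
\item None of these routes is heavy at $\theta$, and at least one is active. Drop the light ones. Split the remaining sequence into maximal runs of routes whose nodes are in the same component of $H_\theta$.
\item For the $i$th run, let $x_i$ be the node at which its first route starts, and let $y_i$ be the node at which its last route ends. Ask the oracle for an estimate $\Delta_i$ of $\cost_{H'}(x_i,y_i)$.
\item Return $\Delta=\dfrac{\theta}{(1-\eps)\Gamma}\,\|(\Delta_i)_i\|_p$.
\end{enumerate}
In Steps 2 and 3, a node that was merged is represented by its hub.

\paragraph{Correctness.}
The active edges of $F[s,t]$ form a trail in the forest $F_\theta$, and hence a simple path $P$ from $[s]$ to $[t]$. Consider an active route from Step 2. By Observation~\ref{obs:route}, its two nodes and all its active edges are in one component of $H_\theta$. Its two nodes have different images under $\pi$, so they are not isolated in $H^*$, and we can test their components in $H'$. The runs of Step 2 thus correspond to the maximal subpaths of $P$ in Lemma~\ref{lem:series}, and $\pi(x_i),\pi(y_i)$ are the ends of the $i$th subpath.

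Write $R=\cost_G(s,t)$ and $R_\theta=\cost_{G_\theta}([s],[t])$. Let
\[
c_i=\cost_{H_\theta}(x_i,y_i)\qquad\text{and}\qquad c_i'=\tfrac{\theta}{\Gamma}\cost_{H'}(x_i,y_i).
\]
Lemma~\ref{lem:series} gives $\|c\|_p=R_\theta$. If the component of $x_i$ in $H^*$ has $k_i$ links, then $c_i\le c_i'\le c_i+k_i\theta/\Gamma$ by Observation~\ref{obs:flow}. The components are distinct, so $\sum_ik_i\le\Gamma$, and therefore
\[
R_\theta\le\|c'\|_p\le R_\theta+\theta .
\]
By Observation~\ref{obs:crude} we have $\theta\le n^2R/K\le\eps R$. Combining this with Lemma~\ref{lem:window} and Claim~\ref{clm:round},
\[
R\ \le\ \Delta\ \le\ \frac{(1+\eps)\alpha}{1-\eps}\Bigl(\frac1{1-\eps}+\eps\Bigr)R\ =\ (1+O(\eps))\,\alpha R .
\]
Running the construction with $\eps$ divided by a suitable constant gives the factor $(1+\eps)\alpha$.

\paragraph{Running time.}
By Theorem~\ref{thm:unfold}, an update changes $O(\log^3n)$ edges of $H'$, amortized. Each change costs at most two updates to $\Or$ and $\polylog(n/\eps)$ further time. A query makes $O(\log n)$ connectivity queries and $O(\log n)$ oracle queries, and it does not modify $H'$. This completes the proof of our main theorem.

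\Main*

\paragraph{Applications.}
The following fully dynamic oracles are known for polynomially bounded weights, where $\delta,\eps>0$ are arbitrary constants. Each has polynomial initialization time.
\begin{itemize}
\item A deterministic $2^{\poly(1/\delta)}$-approximate distance oracle with $O(n^\delta)$ update time and $O(\log\log n)$ query time \cite{HLS24}.
\item A deterministic $n^{o(1)}$-approximate distance oracle with $n^{o(1)}$ update time and polylogarithmic query time \cite{KMP24}.
\item A Monte Carlo $(1+\eps)$-approximate distance oracle with $\tilde O(n^{1.863})$ update time and $\tilde O(n^{0.666})$ query time \cite{BN19}.
\item A deterministic tree cut sparsifier of quality $n^{o(1)}$ with $n^{o(1)}$ amortized update time \cite{BCK24}. The smallest capacity on a path of this tree approximates the maximum flow between its ends.
\item A randomized $(1+\eps)$-approximate effective resistance oracle with $\tilde O(n^{5/6})$ expected amortized time per operation, against an oblivious adversary \cite{DGGP19}.
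\end{itemize}
We apply Theorem~\ref{thm:main} to each of them, using $\delta/2$ in the first to absorb the logarithmic factors.

\begin{corollary}\label{cor:apps}
The bounds marked as new in Table~\ref{tbl} hold for undirected graphs with arbitrary positive real weights, with the same type of probabilistic guarantee as the underlying oracle. In particular, for every constant $\delta>0$ there is a deterministic $O(1)$-approximate fully dynamic distance oracle with $O(n^\delta)$ amortized update time and $O(\log^2n)$ query time.
\end{corollary}

\appendix
\section{Missing proofs}\label{app}
\Rounding*
\begin{proof}
Convert each weight $w$ to the length $w$, the capacity $1/w$, or the conductance $1/w^2$, according to the problem. Multiply this number by $U^2/\eps$, so that it lies in $[1/\eps,U^3/\eps]$, and round it up to an integer by binary search. Apart from the common scaling, all weights move in the same direction, each by a factor of at most $1+\eps$. By monotonicity and homogeneity, so does every cost. Rescaling the oracle's answer therefore gives a $(1+\eps)\alpha$-approximation.

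Next, ignore loops, and replace each set of parallel edges by a single edge. Its length is the minimum of their lengths, which we maintain in a heap. Its capacity or conductance is the sum of theirs, which is at most $M\lceil U^3/\eps\rceil$. This preserves all costs. An update to the multigraph changes one such edge, and so requires at most one deletion and one insertion.
\end{proof}

\end{document}
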